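# A short proof of the $s$-polyharmonic extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Cora–Musina extension theorem for $(-\Delta)^s$, for every non-integer $s\in(0,n/2)$. We show that the Gaussian subordination formula for the extension converges absolutely in the energy norm. The weak equation then follows from a heat equation on the line, and the trace theorem follows from the weak equation. We also determine the exact range of the Hölder exponent in the theorem.

## 1. Introduction

### Setting

Fix a non-integer $s\in(0,n/2)$, write $z=(x,y)\in\mathbb R^n\times\mathbb R$, and put
$$
k=[s]+1,\qquad \nu=k-s\in(0,1),\qquad b=2\nu-1,\qquad d\mu=|y|^b\,dz,
$$
$$
L=-\Delta_x-\partial_y^2-by^{-1}\partial_y,\qquad \nabla_b^{2p}=(-L)^p,\qquad \nabla_b^{2p+1}=\nabla(-L)^p .
$$
The subscript $e$ means "even in the last variable", $\mathcal S$ is the Schwartz class, and a hat denotes the unitary Fourier transform in $x$.

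For $1\le j\le k$, let $X_j$ be the completion of $C^\infty_{c,e}(\mathbb R^{n+1})$ in the norm
$$
|||V|||_j^2=\sum_{q=0}^j\int |z|^{-2(j-q)}|\nabla_b^qV|^2\,d\mu .
$$
This is the space $\mathcal D_{\mathbf e}^{j;b}(\mathbb R^{n+1})$ of [CM]. Its energy form is
$$
(V,W)_j=\int\nabla_b^jV\cdot\nabla_b^jW\,d\mu,\qquad \|V\|_j^2=(V,V)_j .
$$

For $|a|<n/2$, let $\dot H^a$ be the homogeneous Sobolev space on $\mathbb R^n$, called $\mathcal D^a(\mathbb R^n)$ in [CM]. Its inner product and norm are
$$
\langle v,w\rangle_a=\langle(-\Delta)^av,w\rangle=\int|\xi|^{2a}\hat v\,\overline{\hat w}\,d\xi,\qquad |v|_a^2=\langle v,v\rangle_a .
$$
We use only the following standard facts about it [BCD, §1.3]. It is a Hilbert space with dual $\dot H^{-a}$. The class $\mathcal S_0=\{v:\hat v\in C_c^\infty(\mathbb R^n\setminus\{0\})\}$ is dense in it. If $a>0$, it embeds in $L^{2n/(n-2a)}$.

For $\alpha>0$, define $E_\alpha v(\cdot,0)=v$ and, for $y\ne0$,
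$$
E_\alpha v(\cdot,y)=v*P^y_\alpha,\qquad
P_\alpha^y(x)=\frac{\Gamma(\frac n2+\alpha)}{\pi^{n/2}\Gamma(\alpha)}\,\frac{|y|^{2\alpha}}{(|x|^2+y^2)^{\frac n2+\alpha}} .
$$
Finally, for $1\le j\le k$ and $1\le m\le k-1$, put
$$
d_{j-\nu}=\frac{(j-1)!\,2^{2\nu-1}\,\Gamma(\nu)}{\Gamma(j-\nu)},\qquad
\kappa_{s,m}=(-1)^m\frac{(2m)!}{4^m\,m!}\,\frac{\Gamma(s-m)}{\Gamma(s)} .
$$

### The theorem

**Theorem.** *For $1\le j\le k$, the map $V\mapsto V(\cdot,0)$ extends uniquely from $C^\infty_{c,e}$ to a bounded operator $\operatorname{Tr}:X_j\to\dot H^{j-\nu}$. Let $u\in\dot H^s$ and $U=E_su$. Then the following hold.*

**(i)** *$U\in X_k$ and $\operatorname{Tr}U=u$.*

**(ii)** *$U$ is the unique minimizer on $X_k$ of $\frac12\|V\|_k^2-2d_s\langle u,\operatorname{Tr}V\rangle_s$, and*
$$
(U,V)_k=2d_s\langle u,\operatorname{Tr}V\rangle_s\qquad\text{for all }V\in X_k. \tag{1}
$$
*Moreover, $\|U\|_k^2=2d_s|u|_s^2$, and $\operatorname{div}(|y|^b\nabla L^{k-1}U)=0$ on $\{y\neq0\}$.*

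**(iii)** *$U$ is the unique minimizer of $\|V\|_k^2$ among all $V\in X_k$ with $\operatorname{Tr}V=u$.*

**(iv)** *As $y\to0$,*
$$
-|y|^{b-1}y\,\partial_yL^{k-1}U\to d_s(-\Delta)^su\qquad\text{in }\dot H^{-s}. \tag{2}
$$
*For $1\le m\le k-1$,*
$$
L^mU=-2(k-m)\,y^{-1}\partial_yL^{m-1}U\qquad\text{on }\{y\ne0\}, \tag{3}
$$
*and, in the norm of $\dot H^{s-2m}$,*
$$
\begin{gathered}
L^mU\to\frac{d_s}{d_{s-m}}(-\Delta)^mu,\\
\partial_y^{2m}U\to\kappa_{s,m}(-\Delta)^mu,\qquad y^{-1}\partial_y^{2m-1}U\to\kappa_{s,m}(-\Delta)^mu .
\end{gathered}\tag{4}
$$
*If $s>2m$, the three functions in (4) belong to $X_{k-2m}$, and their limits are their traces.*

**(v)** *If $0\ne u\in C_c^\infty(\mathbb R^n)$, the limits (2) and (4) are uniform on $\mathbb R^n$. For $\sigma\in(0,1)$, one has $U\in C^{2[s],\sigma}(\mathbb R^{n+1})$ if and only if $\sigma\le2(s-[s])$.*

This is [CM, Theorem 1.2], together with the trace theorem needed to state it, and with one necessary correction. The arXiv version of [CM] asserts the Hölder regularity in (v) for every $\sigma\in(0,1)$. We prove that assertion when $s-[s]\ge\frac12$. When $s-[s]<\frac12$, we show that it fails for every nonzero $u$.

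### Previous work

The case $s<1$ goes back to Caffarelli and Silvestre [CS], with a probabilistic antecedent in [MO]. Higher orders were studied in [CG, Y, RS, CLW, C], among other papers. Three works are closest to this one.

- **Cora and Musina [CM]** introduced the spaces $X_j$ and proved the theorem. They use the case $s<1$, a separate trace theorem, Bessel functions, the maximal theorem for Muckenhoupt weights, and the fractional Hardy inequality. Their proof that $U\in X_k$ is a cutoff argument, based on a higher-order Leibniz formula and an induction, which fills an appendix.

- **Musina and Nazarov [MN]** gave a streamlined variational theory for powers of self-adjoint operators. They use Bessel recurrences, a separate trace estimate, and a reduction to $s<1$. They also prove Hölder regularity of order $2s$ for the profile $\psi_s$ defined below. Their spaces are form domains rather than completions, so the approximation by test functions required in (i) is a separate question. Section 2 of their preprint leaves the density of test functions open for the one-dimensional spaces with $b\neq0$ and $k>1$.

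- **Biswas and Stinga [BS]** obtained the extension equation, boundary limits and Taylor coefficients for invertible generators of bounded semigroups on Banach spaces. They use the semigroup method of Stinga and Torrea [ST]. Their theorem does not concern energy spaces or minimization.

### What is new

The contribution is the proof, which makes three simplifications.

1. Membership in $X_k$ follows from one scaling estimate and the triangle inequality (Lemma 2). The same estimate handles all the functions in (4). It also shows that $E_\alpha:\dot H^s\to X_k$ is bounded for every $\alpha>s/2$, whereas [CM, Lemma 4.6] assumes $[\alpha]\ge[s]\ge1$.
2. The weak equation is proved for all orders at once (Lemma 3), without Bessel functions or a reduction to $s<1$.
3. The trace theorem is deduced from the weak equation by the Cauchy–Schwarz inequality.

Several ingredients are borrowed. The scaling $r=y|\xi|$ comes from [CS]. The subordination formula (10) and the idea of integrating by parts in its time variable belong to the semigroup method [ST, RS, BS]. Lemma 1 is the classical Hardy–Rellich argument, which [CM] also uses. All of these are proved below.

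## 2. The energy spaces

If $F$ is even and $C^2$, then
$$
y^{-1}\partial_yF(x,y)=\int_0^1(\partial_y^2F)(x,\tau y)\,d\tau. \tag{5}
$$
Thus $L$ preserves $C^\infty_{c,e}$ and acts continuously on $\mathcal S_e$. For $F,W\in\mathcal S_e$, integration by parts produces no term at $y=0$, because $|y|^b\partial_yF=O(|y|^{1+b})$. Hence $\int F\,LW\,d\mu=\int\nabla F\cdot\nabla W\,d\mu$, and by iteration
$$
(F,W)_j=\int F\,L^jW\,d\mu . \tag{6}
$$

**Lemma 1.** *For $1\le j\le k$, the norms $|||\cdot|||_j$ and $\|\cdot\|_j$ are equivalent on $C^\infty_{c,e}$.*

*Proof.* Write $\|\cdot\|$ for the norm of $L^2(\mu)$. Put $\rho=(|z|^2+\varepsilon)^{1/2}$ and $N=n+1+b$. Since $n>2s$, we have $N>2k$.

Let $F\in C^\infty_{c,e}$ and $1\le\ell\le k$. Multiply the inequality $\operatorname{div}(|y|^b\rho^{-2\ell}z)\ge(N-2\ell)|y|^b\rho^{-2\ell}$ by $F^2$ and integrate by parts:
$$
0\le(N-2\ell)\|\rho^{-\ell}F\|^2\le-2\int\rho^{-2\ell}F\,z\cdot\nabla F\,d\mu=:I .
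$$
Also,
$$
\|\rho^{1-\ell}\nabla F\|^2+(\ell-1)I=\int\rho^{2-2\ell}F\,LF\,d\mu\le\|\rho^{-\ell}F\|\,\|\rho^{2-\ell}LF\| .
$$
Apply Cauchy–Schwarz to $I$ in the first display, and use $I\ge0$ in the second. With $C=2/(N-2k)$, this gives
$$
\|\rho^{-\ell}F\|\le C\|\rho^{1-\ell}\nabla F\|\le C^2\|\rho^{2-\ell}LF\| .
$$
Now take $F=L^pV$ and $\ell=j-2p$ for $0\le 2p<j$. We get $\|\rho^{q-j}\nabla_b^qV\|\le C\|\rho^{q+1-j}\nabla_b^{q+1}V\|$ for every $0\le q<j$. Iterate, and let $\varepsilon\to0$. ∎

So $X_j$ is a Hilbert space with inner product $(\cdot,\cdot)_j$. It maps continuously into $L^2_{\rm loc}(\mu)$, and therefore (6) extends to $F\in X_j$ and $W\in C^\infty_{c,e}$. This shows that the map into $L^2_{\rm loc}(\mu)$ is injective, so $X_j$ is a space of functions. On $\{y\ne0\}$, the derivatives defined by completion are the distributional ones.

The weights in $|||\cdot|||_j$ are locally integrable because $N>2k$, so this norm is continuous on $\mathcal S_e$. Since $C^\infty_{c,e}$ is dense in $\mathcal S_e$, we have a continuous inclusion
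$$
\mathcal S_e(\mathbb R^{n+1})\subset X_j. \tag{7}
$$

On the line, put $B=-\partial_r^2-br^{-1}\partial_r$ and $A=1+B$. As above, these operators preserve $\mathcal S_e(\mathbb R)$ and are symmetric on it with respect to $|r|^bdr$. By the chain rule,
$$
\hat F(\xi,y)=\phi_\xi(y|\xi|)\quad\Longrightarrow\quad\widehat{L^jF}(\xi,y)=|\xi|^{2j}(A^j\phi_\xi)(y|\xi|). \tag{8}
$$

## 3. Averages of dilations

For $\alpha>0$, real $g\in\mathcal S(\mathbb R)$, and bounded continuous $\Phi:\mathbb R\to\mathbb R$, define
$$
M_\alpha g(r)=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-t}\,g(r/\sqrt t)\,dt,\qquad
\widehat{T_\Phi v}(\xi,y)=\Phi(y|\xi|)\,\hat v(\xi). \tag{9}
$$
Euler's integral for the Gamma function gives
$$
P_\alpha^y(x)=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-t}\Big[\Big(\frac t{\pi y^2}\Big)^{n/2}e^{-t|x|^2/y^2}\Big]dt .
$$
Convolution with the Gaussian in brackets is the Fourier multiplier $e^{-y^2|\xi|^2/(4t)}$. Hence
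$$
E_\alpha=T_{\psi_\alpha},\qquad\text{where }\ \psi_\alpha=M_\alpha\gamma,\quad\gamma(r)=e^{-r^2/4}. \tag{10}
$$
On $\dot H^a$ with $a<0$, we take (10) as the definition of $E_\alpha$.

**Lemma 2.** *Let $\Phi=M_\alpha g$ with $g\in\mathcal S_e(\mathbb R)$, and let $v\in\dot H^a$ with $|a|<n/2$.*

**(a)** *$T_\Phi v$ is smooth on $\{y\neq0\}$, where its Fourier integral may be differentiated under the integral sign. As $y\to0$, $T_\Phi v(\cdot,y)\to g(0)v$ in $\dot H^a$. The convergence is uniform if $\hat v\in L^1$.*

**(b)** *If $a=j-\nu$ with $1\le j\le k$, and $\alpha>a/2$, then $T_\Phi v\in X_j$ and $\|T_\Phi v\|_j\le C|v|_a$, with $C$ independent of $v$.*

*Proof.* (a) Differentiating (9) shows that $r^p\Phi^{(q)}(r)$ is bounded on $\{r\ne0\}$ for all integers $p\ge q\ge0$. So every $y$-derivative of $\Phi(y|\xi|)$ is bounded and rapidly decreasing in $\xi$, locally uniformly in $y\neq0$. Also, $(1+|\xi|)^{-n}\hat v\in L^1$ by Cauchy–Schwarz. This justifies the differentiation. The limits follow by dominated convergence, since $\Phi$ is bounded and continuous with $\Phi(0)=g(0)$.

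(b) First let $v\in\mathcal S_0$, and define $V_t$ by
$$
\hat V_t(\xi,y)=g(y|\xi|/\sqrt t)\,\hat v(\xi).
$$
Since $\hat v$ has compact support away from $0$, the map $t\mapsto V_t$ is continuous from $(0,\infty)$ into $\mathcal S_e$, and hence into $X_j$ by (7). Use (6), (8), Plancherel's theorem and the substitution $r=y|\xi|/\sqrt t$:
$$
\|V_t\|_j^2=|v|_a^2\;t^{\nu}\int_{\mathbb R}g\,(1+t^{-1}B)^jg\;|r|^b\,dr\le C\,(t^\nu+t^{-a})\,|v|_a^2 .
$$
Because $\alpha>a/2$, the integral in
$$
T_\Phi v=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-t}\,V_t\,dt \tag{11}
$$
therefore converges absolutely in the Hilbert space $X_j$, and has norm at most $C|v|_a$. The equality in (11) follows from Fubini's theorem after pairing with a test function.

The general case follows by density of $\mathcal S_0$. The limit in $X_j$ is indeed $T_\Phi v$, because $T_\Phi:\dot H^a\to L^2_{\rm loc}(\mu)$ is continuous. That continuity follows from the Sobolev embedding and the bound $\sup_y|T_\Phi v(\cdot,y)|_a\le\|g\|_\infty|v|_a$. ∎

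## 4. A fundamental solution on the line

For $t>0$ and integers $j\ge1$, put
$$
w_t(r)=\frac{e^{-t-r^2/(4t)}}{\Gamma(\nu)(4t)^{\nu}},\qquad G_j(r)=\frac1{(j-1)!}\int_0^\infty t^{j-1}w_t(r)\,dt .
$$
Comparison with (9) and (10) gives
$$
\psi_{j-\nu}=2d_{j-\nu}\,G_j\qquad(1\le j\le k). \tag{12}
$$
Direct computation, using $1+b=2\nu$, gives
$$
\partial_tw_t=-Aw_t,\qquad -2r^{-1}\partial_rw_t=t^{-1}w_t,\qquad\int_{\mathbb R}w_t\,|r|^b\,dr=e^{-t}. \tag{13}
$$

**Lemma 3.** *For $j\geq1$ and $\phi\in\mathcal S_e(\mathbb R)$,*
$$
\int_{\mathbb R}G_j\,A^j\phi\;|r|^b\,dr=\phi(0). \tag{14}
$$
*On $\{r\ne0\}$,*
$$
AG_1=0,\qquad AG_{j+1}=G_j=-2j\,r^{-1}G_{j+1}',\qquad -2|r|^{b-1}r\,G_1'=\psi_\nu . \tag{15}
$$

*Proof.* Let $h(t)=\int w_t\,\phi\,|r|^bdr$. Rescaling $r$ by $\sqrt t$ shows that $h(0+)=\phi(0)$. By (13) and the symmetry of $A$, for every $q\ge0$,
$$
(-1)^qh^{(q)}(t)=\int w_t\,A^q\phi\;|r|^bdr,\qquad\text{so}\qquad|h^{(q)}(t)|\le e^{-t}\|A^q\phi\|_\infty .
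$$
By Fubini's theorem and integration by parts in $t$, the left side of (14) equals
$$
\frac{(-1)^j}{(j-1)!}\int_0^\infty t^{j-1}h^{(j)}(t)\,dt=-\int_0^\infty h'(t)\,dt=\phi(0).
$$

For $r\ne0$, $w_t(r)$ and its derivatives decay rapidly as $t\to0$ and as $t\to\infty$, locally uniformly in $r$. We may therefore differentiate under the integral defining $G_j$ and integrate by parts in $t$. The first identity in (13) gives $AG_1=0$ and $AG_{j+1}=G_j$. The second gives $G_j=-2jr^{-1}G'_{j+1}$ and, with $\tau=r^2/(4t)$,
$$
-2r^{-1}G_1'=\int_0^\infty w_t\,\frac{dt}t=\frac{|r|^{-2\nu}}{\Gamma(\nu)}\int_0^\infty\tau^{\nu-1}e^{-\tau-r^2/(4\tau)}\,d\tau=|r|^{-1-b}\,\psi_\nu(r).\qquad∎
$$

## 5. Proof of the theorem

### The weak equation and the trace

Let $1\le j\le k$, $a=j-\nu$, $v\in\dot H^a$ and $V\in C^\infty_{c,e}$. By Lemma 2(b), $E_av\in X_j$. For $\xi\neq0$, put $\phi_\xi(r)=\hat V(\xi,r/|\xi|)$. Then (6), (8), (12) and (14) give
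$$
\begin{aligned}
(E_av,V)_j&=\int E_av\;L^jV\,d\mu\\
&=\int_{\mathbb R^n}|\xi|^{2a}\,\hat v(\xi)\int_{\mathbb R}\psi_a\,\overline{A^j\phi_\xi}\;|r|^b\,dr\,d\xi
=2d_a\langle v,V(\cdot,0)\rangle_a .
\end{aligned}\tag{16}
$$
Fubini's theorem applies because $\psi_a$ is bounded and $\widehat{L^jV}$ is a Schwartz function.

Choose $v=V(\cdot,0)$ in (16). By Lemma 2(b),
$$
2d_a|v|_a^2\le\|E_av\|_j\,\|V\|_j\le C|v|_a\|V\|_j .
$$
Hence restriction extends uniquely to a bounded operator $\operatorname{Tr}:X_j\to\dot H^a$, and (16) extends to all $V\in X_j$. The case $j=k$ is (1).

By (7) and density, $\operatorname{Tr}$ is ordinary restriction on $\mathcal S_e$. In particular, $\operatorname{Tr}V_t=g(0)v$ in (11). Apply $\operatorname{Tr}$ to (11) and use the density of $\mathcal S_0$. Under the hypotheses of Lemma 2(b), we obtain
$$
\operatorname{Tr}T_\Phi v=g(0)v. \tag{17}
$$

### Parts (i)–(iii)

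Part (i) is Lemma 2(b) and (17), with $g=\gamma$ and $\alpha=a=s$.

Taking $V=U$ in (1) gives $\|U\|_k^2=2d_s|u|_s^2$. Again by (1),
$$
\tfrac12\|V\|_k^2-2d_s\langle u,\operatorname{Tr}V\rangle_s=\tfrac12\|V-U\|_k^2-\tfrac12\|U\|_k^2 .
$$
If $\operatorname{Tr}V=u$, then (1) gives $(U,V-U)_k=0$, so
$$
\|V\|_k^2=\|U\|_k^2+\|V-U\|_k^2 .
$$
These identities prove both minimization statements, with uniqueness.

Finally, $A^k\psi_s=0$ on $\{r\neq0\}$ by (12) and (15). By (8) and Lemma 2(a), $-\operatorname{div}(|y|^b\nabla L^{k-1}U)=|y|^bL^kU=0$ on $\{y\ne0\}$.

### Part (iv)

Since $\psi_s=2d_sG_k$, (8) and (15) give, for $y\ne0$ and $0\le m\le k-1$,
$$
\widehat{L^mU}(\xi,y)=2d_s\,G_{k-m}(y|\xi|)\,|\xi|^{2m}\hat u(\xi).
$$
From this, (12) and (15), we read off (3) and the exact formulas
$$
L^mU=\frac{d_s}{d_{s-m}}E_{s-m}\big[(-\Delta)^mu\big],\qquad
-|y|^{b-1}y\,\partial_yL^{k-1}U=d_s\,E_\nu\big[(-\Delta)^su\big]. \tag{18}
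$$
For the second formula, the power of $|\xi|$ is $2(k-1)+1-b=2s$.

Now let $1\le m\le k-1$. The functions $g_1=\gamma^{(2m)}$ and $g_2=r^{-1}\gamma^{(2m-1)}$ are even polynomials times $\gamma$, and
$$
g_1(0)=g_2(0)=(-1)^m\frac{(2m)!}{4^m\,m!}.
$$
Put $\Phi_1=M_{s-m}g_1$ and $\Phi_2=M_{s-m}g_2$. Differentiating (9) gives
$$
\begin{aligned}
\partial_y^{2m}U&=\frac{\Gamma(s-m)}{\Gamma(s)}\,T_{\Phi_1}\big[(-\Delta)^mu\big],\\
y^{-1}\partial_y^{2m-1}U&=\frac{\Gamma(s-m)}{\Gamma(s)}\,T_{\Phi_2}\big[(-\Delta)^mu\big].
\end{aligned}\tag{19}
$$

Here $(-\Delta)^su\in\dot H^{-s}$ and $(-\Delta)^mu\in\dot H^{s-2m}$, with $|s-2m|<s<n/2$. So Lemma 2(a), applied to (18) and (19), proves (2) and (4).

If $s>2m$, apply Lemma 2(b) and (17) with $j=k-2m\ge1$, $a=s-2m$ and $\alpha=s-m>a/2$. This proves the statement about traces.

### Part (v)

Let $u\in C_c^\infty$. The Fourier transforms of $(-\Delta)^su$ and $(-\Delta)^mu$ are integrable, so the limits are uniform by Lemma 2(a).

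Suppose $\sigma\in(0,1)$ and $\sigma\le2(s-[s])$. For $0\le q\le2[s]$ and all $r\in\mathbb R$,
$$
\psi_s^{(q)}(r)=\frac1{\Gamma(s)}\int_0^\infty t^{s-q/2-1}e^{-t}\,\gamma^{(q)}(r/\sqrt t)\,dt .
$$
These derivatives are bounded. Since $s-q/2\ge\sigma/2$, we have $t^{s-q/2-1}e^{-t}\le Ct^{\sigma/2-1}$, and so
$$
|\psi_s^{(q)}(r+\delta)-\psi_s^{(q)}(r)|\le C\int_0^\infty t^{\sigma/2-1}\min\{1,|\delta|/\sqrt t\}\,dt=C'|\delta|^\sigma .
$$
Hence $(x,y)\mapsto e^{ix\cdot\xi}\psi_s(y|\xi|)$ has $C^{2[s],\sigma}$ norm at most $C(1+|\xi|)^{2[s]+1}$. Integrating against the Schwartz function $\hat u$ gives $U\in C^{2[s],\sigma}(\mathbb R^{n+1})$.

Conversely, suppose that $U\in C^{2[s],\sigma}_{\rm loc}$ with $\sigma>2(s-[s])=1-b$. Repeated use of (5) shows that $W=L^{k-1}U$ belongs to $C^{0,\sigma}_{\rm loc}$. Integrating the uniform limit (2) in $y$ gives
$$
\lim_{y\to0^+}\frac{W(x,y)-W(x,0)}{y^{1-b}}=-\frac{d_s}{1-b}\,(-\Delta)^su(x).
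$$
The left side vanishes because $\sigma>1-b$. So $(-\Delta)^su\equiv0$, and therefore $u=0$. This completes the proof of the theorem. ∎

**Remark (the constant $\kappa_{s,m}$).** In [CM] this constant is written as
$$
\frac{\Gamma(s+\frac12)}{\Gamma(s)}\sum_{\ell=0}^m\binom m\ell\frac{(-1)^\ell\,\Gamma(s-\ell)}{\Gamma(s+\frac12-\ell)} .
$$
By the Beta integral and the binomial theorem, the sum equals
$$
\frac1{\sqrt\pi}\int_0^1\tau^{s-1}(1-\tau^{-1})^m(1-\tau)^{-1/2}\,d\tau=(-1)^m\frac{\Gamma(s-m)\,\Gamma(m+\frac12)}{\sqrt\pi\,\Gamma(s+\frac12)} .
$$
Since $\Gamma(m+\frac12)=\sqrt\pi\,(2m)!/(4^mm!)$, the two expressions for $\kappa_{s,m}$ agree. The closed form also matches the Taylor coefficients in [BS, Theorem 1.1(b)].
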